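\documentclass{article}
\usepackage{amsmath,amssymb}
\usepackage{enumerate}
\usepackage[T1]{fontenc}
\usepackage{ntheorem}
\usepackage{hyperref}

\theoremstyle{break}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theorembodyfont{\upshape}
\newtheorem{definition}{Definition}
\newtheorem*{remark}{Remark}

\newenvironment{proof}{\noindent{\sc Proof:}}{\hfill$\square$\par\medskip}
\newenvironment{nproof}[1]{\noindent{\sc Proof #1:}}{\hfill$\square$\par\medskip}

\newcommand\N{\mathbb{N}}
\newcommand\Z{\mathbb{Z}}
\newcommand\E{\mathbb{E}\,}
\newcommand\Prob{\mathbb{P}}
\renewcommand\epsilon{\varepsilon}

\title{Water transport and the number of branch points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Put a barrel with an i.i.d.\ amount of water at each vertex of an infinite graph of bounded degree, and let
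neighboring barrels level out in any order. H\"aggstr\"om and Hirscher showed that on a quasi-transitive graph
other than $\Z$, a given barrel can almost surely be filled arbitrarily close to the essential supremum of the
initial levels, while on $\Z$ the best achievable level is random. We drop the symmetry assumption and
determine how far the answer is governed by the number $N(r)$ of vertices of degree at least three within
distance $r$. If $N(r)$ is of order $r^\alpha$, the graph behaves like $\Z$ when $\alpha<\frac12$ and like
the other quasi-transitive graphs when $\alpha\geq\frac32$. For every $\alpha\in[\frac12,\frac32)$, both
kinds of behavior occur among trees.
\end{abstract}

\section{Introduction}

Picture an endless field of identical barrels, each holding some water, with a valve-operated pipe between
certain pairs. There is no pump. All one can do is open a valve and let water run from the fuller barrel into
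the emptier one, and the aim is to fill one chosen barrel as high as possible. If the barrels stand in a single
row, water from far away has to mix with everything on its way. A junction helps, because some water can be
parked on one side while other water passes. We ask how many junctions it takes before they can make a
difference, and how many are certain to do so.

Throughout, $G=(V,E)$ is an infinite, connected, simple graph with degrees bounded by $\Delta$. A \emph{move}
along an edge replaces the levels $a$ and $b$ at its endpoints by
\begin{equation}\label{update}
a+\mu\,(b-a)\quad\text{and}\quad b+\mu\,(a-b),
\end{equation}
for some $\mu\in[0,\frac12]$ of our choice.

\begin{definition}
Given initial levels $\{\eta_0(u)\}_{u\in V}$ and $v\in V$, let $\kappa(v)$ be the supremum of the levels that
finite sequences of moves can produce at $v$.
\end{definition}

The initial levels will be i.i.d.\ with a non-degenerate law $\nu$ on $[0,1]$, having mean $m$ and essential
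supremum $m^*$. Levelling out large connected sets shows that $m\leq\kappa(v)\leq m^*$ almost surely.

\begin{definition}
We call $G$ \emph{rich} if $\kappa(v)=m^*$ almost surely, for all $\nu$ and $v$. We call $G$ \emph{lean} if,
for all $\nu$ and $v$, the support of $\kappa(v)$ contains $m$ as well as every point above $m$ in the support
of $\nu$.
\end{definition}

For uniform levels, $\kappa(v)$ thus equals $1$ on a rich graph and has all of $[\frac12,1]$ as its support on
a lean one.

The problem was posed by H\"aggstr\"om and Hirscher \cite{HH15,HH19} and goes back to H\"aggstr\"om's analysis
\cite{H12} of the Deffuant model. Their main theorem (Thm.\ 5.3 in \cite{HH15}) says that, for uniform levels,
$\kappa(v)$ is non-degenerate on $\Z$ and equals $1$ on every other infinite quasi-transitive graph. The second
half follows from a sufficient condition, the presence of a \emph{neighbor-rich half-line}: a half-line with
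distinct extra neighbors at positions $f(1),f(2),\dots$ such that $\sum_k1/f(k)=\infty$. The first half rests on
the unimodality of certain profiles on $\Z$, and no other infinite graph is shown there to be non-degenerate.
Later, Gollin et al.\ \cite{tea} proved the sharp bound on the influence of one barrel on another in an
arbitrary graph, and Vilkas \cite{V25} continued the study of finite graphs.

Call a vertex of degree at least three a \emph{branch point}. Let $B(r)$ be the ball of radius $r$ around a
fixed vertex, and $N(r)$ the number of branch points in it. None of the conditions below depends on the center.

After some preparations in Section \ref{sec:sad}, we prove in Section \ref{sec:few} that $G$ is lean as soon as
$N(r)=O(\sqrt r/\log^pr)$ for some $p>\frac32$. In Section \ref{sec:many} we show that $G$ is rich if, for some
$c>0$ and infinitely many $r$,
$$N(r)\geq c\,r^{3/2}\qquad\text{or}\qquad N(r)\geq c\,\sqrt{r\,|B(r)|}.$$
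The graph $\Z$ has no branch points, and all other quasi-transitive graphs satisfy the last inequality, so
these two results contain the theorem of H\"aggstr\"om and Hirscher.

Section \ref{sec:between} shows that the exponents are optimal. There is a rich tree with only of the order of
$\sqrt r$ branch points in $B(r)$, and for every $\epsilon>0$ there is a lean tree with more than
$r^{3/2-\epsilon}$ of them. This leads to the central Theorem \ref{main}, which settles every growth rate
$N(r)\asymp r^\alpha$, the two critical ones included. We do not obtain a condition that is both necessary and
sufficient; the final remark describes what is left open.

\section{Bookkeeping for the SAD-procedure}\label{sec:sad}

H\"aggstr\"om's procedure \emph{Sharing a drink} (SAD) applies the moves (\ref{update}) to the initial profile
$\xi_0=\delta_v$. By Lemma 2.1 in \cite{HH15}, reversing the order of the moves gives
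\begin{equation}\label{dual}
\kappa(v)=\sup_\xi\sum_{x\in V}\xi(x)\,\eta_0(x),
\end{equation}
where $\xi$ ranges over the final profiles of SAD-procedures started at $v$. Every move is a convex combination
of doing nothing and the move with $\mu=\frac12$, so we only consider $\mu=\frac12$. When discussing a move, we
write $a\geq b$ for the two values before it and $\bar a=\frac{a+b}2$ for their common value afterwards.

By Lemmas 2.2 and 3.2 in \cite{HH15}, $\kappa(v)$ does not change if we also allow ourselves to \emph{pool} a
finite connected set, that is, to replace all its levels by their average. All these operations are monotone,
so in lower bounds we may throw water away. We will use Thm.\ 1.1 of Gollin et al.\ \cite{tea}, which reads as
follows.

\begin{lemma}\label{distance}
Every SAD-profile started at $v$ satisfies $\xi(x)\leq\frac1{d(v,x)+1}$ for all $x\in V$.
\end{lemma}

Call $(\xi(x)-t)^+$ the \emph{excess} over $t$ at $x$. A move lowers the total excess by its \emph{loss}
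$$(a-t)^++(b-t)^+-2(\bar a-t)^+=\big(\min\{a-t,\,t-b\}\big)^+.$$
The next lemma limits what one procedure can do at levels above $t$. Its second part uses partial sums of the
sorted values, a familiar device in the study of consensus dynamics (see e.g.\ \cite{HT}).

\begin{lemma}\label{budget}
For every SAD-procedure and every $t>0$:
\begin{enumerate}[(a)]
\item the losses at level $t$ add up to at most $1$;
\item the sum of $a-b$ over all moves with $\bar a>t$ is at most $2/t$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) holds because the initial excess is at most $1$. For (b), let $S_k$ be the sum of the $k$ largest
values. No move increases any $S_k$. Consider a move with $\bar a>t$, and let $k-1$ be the number of other
vertices with value above $\bar a$. Then $k\leq1/t$, and the move lowers $S_k$ by at least
$a-\bar a=\frac{a-b}2$. It remains to note that $0\leq\sum_{k\leq1/t}S_k\leq1/t$.
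\end{proof}

To prove leanness, it is enough to control the contribution from far away. Center the balls at $v$, fix
$\epsilon\in(0,1)$ and put
$$Y(x)=\eta_0(x)-m-\epsilon,\qquad W_R=\sup_\xi\sum_{x\notin B(R)}\xi(x)\,Y(x)\geq0.$$

\begin{lemma}\label{criterion}
If $\liminf_{R\to\infty}\E W_R\leq2\epsilon$ for all $\nu$, $v$ and $\epsilon$, then $G$ is lean.
\end{lemma}

\begin{proof}
By Markov's inequality, $\Prob(W_R\leq3\epsilon)>0$ for some $R$. This event is independent of the levels in
$B(R)$. Intersect it with the event that all levels in $B(R)\setminus\{v\}$ are at most $m$ and that
$\eta_0(v)$ lies in a prescribed set of positive $\nu$-measure. On the intersection, which has positive
probability, (\ref{dual}) gives almost surely
$$\max\{\eta_0(v),m\}\leq\kappa(v)\leq\max\{\eta_0(v),m\}+4\epsilon.$$
\end{proof}

Finally, for a vertex $x$ on a given path, let $X(x)$ be the maximum of $0$ and the sums of $Y$ over the
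subpaths with endpoint $x$. Hoeffding's inequality and a union bound give
\begin{equation}\label{tail}
\Prob(X(x)>s)\leq2\sum_{l\geq1}e^{-2(s+\epsilon l)^2/l}\leq Ce^{-cs}.
\end{equation}
Here and below, $c$ and $C$ are positive constants that may change from line to line.

\section{On graphs with few branch points}\label{sec:few}

\begin{theorem}\label{few}
The graph $G$ is lean if
$$\sum_{k\geq1}\Big(\frac{N(2^k)}{2^{k/2}}\Big)^{2/3}<\infty.$$
\end{theorem}

SAD-profiles need not be unimodal once there is a branch point. What we use instead is that oscillations far
from the branch points are expensive. Let $\mathcal B\subseteq V$ contain $v$ and all vertices whose degree is
not $2$, and let $h(x)$ be the distance from $x$ to $\mathcal B$. Give the edge $\langle x,y\rangle$ the weight
$\min\{h(x),h(y)\}^2$. For an SAD-profile $\xi$, let $Q(s)$ be the total weight of the edges with exactly one
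endpoint in $\{\xi>s\}$.

\begin{lemma}\label{variation}
For every SAD-profile and every $t\in(0,1]$, we have $\int_t^\infty Q(s)\,\mathrm ds\leq5/t$.
\end{lemma}

\begin{proof}
The integral equals the weighted sum $\Phi$, over all edges, of the absolute differences of $(\xi-t)^+$.
Initially $\Phi=0$. Consider a move with $a>t$ along an edge of weight $w=k^2$; other moves do not affect
$\Phi$. Let $w^-$ and $w^+$ be the total weights of the remaining edges at the fuller and the emptier endpoint,
respectively. Put $\alpha=(a-t)^+-(\bar a-t)^+$ and $\beta=(\bar a-t)^+-(b-t)^+$. Then $\Phi$ increases by at
most
$$w^-\alpha+w^+\beta-w\,(\alpha+\beta)=(w^-+w^+-2w)\,\beta+(w^--w)(\alpha-\beta).$$

If $k=0$, one of $w^\pm$ is $0$ and the other is at most $1$. If $k\geq1$, one of them is $(k-1)^2$ and the
other is at most $(k+1)^2$. In both cases $w^-+w^+-2w\leq2$ and $w^--w\leq2k+1$. Moreover $k\leq1/t$ by Lemma
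\ref{distance}. Now $\alpha-\beta\geq0$ is the loss of the move, while $\beta\leq\frac{a-b}2$ and $\beta=0$
unless $\bar a>t$. Lemma \ref{budget} therefore gives $\Phi\leq\frac2t+(\frac2t+1)\leq\frac5t$.
\end{proof}

\begin{nproof}{of Theorem \ref{few}}
Let $R$ be a power of $2$, and let $\mathcal B$ consist of $B(R)$ and all vertices whose degree is not $2$.
The components of $G-\mathcal B$ are paths, and $X$ is defined with respect to these. Let $n\geq2R$ be a power
of $2$ and put $N_n=N(2n)+1$.

A breadth-first spanning tree of $B(r)$ has at most $2+\Delta N(r)$ leaves. This bounds both the number of
vertices of degree one in $B(r)$ and the number of vertices at distance exactly $r$. Consequently, $B(n)$
contains at most $CN_n$ vertices of $\mathcal B\setminus B(R)$, and for each $k\geq1$ at most $CN_n$ vertices
with $h(x)=k$.

For $t\in[\frac1n,\frac2n]$, the set $\{\xi>t\}$ lies in $B(n)$. Its part outside $\mathcal B$ consists of
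maximal subpaths. Choose an endpoint $x$ of each. The sum of $Y$ over the subpath is at most $X(x)$. If
$h(x)\geq2$, the edge leaving the subpath at $x$ contributes at least $(h(x)-1)^2$ to $Q(t)$. For any
$\lambda>0$ we obtain
$$\sum_{x\in\{\xi>t\}\setminus B(R)}Y(x)\leq CN_n+\lambda\,Q(t)+Z_n,$$
where
$$Z_n=\sum_{x\in B(n)\setminus\mathcal B}\big(X(x)-\lambda\,(h(x)-1)^2\big)^+.$$
The variable $Z_n$ does not depend on $\xi$ or $t$, and (\ref{tail}) gives
$\E Z_n\leq CN_n(1+\lambda^{-1/2})$.

Choose $\lambda=(N_n/n^2)^{2/3}$, integrate over $t$ using Lemma \ref{variation}, and sum over $n$. As
$\xi\leq1/R$ outside $B(R)$, this yields
$$\E W_R\leq C\sum_{n=2R,4R,\dots}\Big(\Big(\frac{N_n}{\sqrt n}\Big)^{2/3}+\frac{N_n}n\Big),$$
with $C$ independent of $R$. The right-hand side tends to $0$, and Lemma \ref{criterion} applies.
\end{nproof}

\section{On graphs with many branch points}\label{sec:many}

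\begin{theorem}\label{many}
The graph $G$ is rich if
$$\limsup_{r\to\infty}\frac{N(r)}{r^{3/2}}>0\qquad\text{or}\qquad
\limsup_{r\to\infty}\frac{N(r)}{\sqrt{r\,|B(r)|}}>0.$$
\end{theorem}

Lowering the initial levels to $0$ or $g$, for some $g\in(0,m^*)$, and rescaling, we see that it suffices to
prove $\kappa(v)=1$ when each barrel is independently \emph{full} (level $1$) with probability $q>0$ and empty
otherwise. In this section, constants depend only on $\Delta$ and $q$ unless indicated otherwise.

To collect water from a distant full barrel, one has to raise the whole path leading to it. The point is to
borrow the water for this from a series of stores at graded levels and to return it afterwards. This is the
classical principle of a thermal regenerator; see \cite{MP} for a related account of nearly reversible heat
exchange.

\subsection{A regenerator}

For the moment, fix a root $z$ and allow one more operation: to \emph{flush} a finite connected set containing
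$z$ means to set all its levels to $0$. Barrels that are not full may start at arbitrary, even negative,
levels. We explain later how flushes are carried out.

\begin{lemma}\label{regenerator}
Let $n,F\geq1$, $j\geq4$ and $L=3j^2$. Suppose we are given
\begin{enumerate}[(i)]
\item sets $W_1,\dots,W_j$ with $|W_i|=3n$ and $|W_i\cap W_{i+1}|=n$, such that the indices of the sets
containing any given vertex are consecutive;
\item connected sets $M_1,\dots,M_{L+1}$ of size at most $n$, containing $z$ and disjoint from
$W=\bigcup_iW_i$, such that every $M_k\cup W_i$ is connected;
\item disjoint sets $D_1,\dots,D_L$ of $F$ full barrels each, such that $D_k$ is disjoint from
$W\cup M_1\cup\dots\cup M_k$ and each of its vertices has a neighbor in $M_k$.
\end{enumerate}
Then pooling and flushing can raise a connected set of at least $nj/4$ vertices, containing $M_{L+1}$, to level
at least $\frac1{80}\min\{1,Fj/n\}$.
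\end{lemma}

\begin{proof}
First flush $M_1\cup W$. For $k=1,\dots,L$, run the following cycle.
\begin{enumerate}[1.]
\item Flush $M_k$.
\item For $i=1,\dots,j$, pool $M_k\cup W_i$ and call the resulting level $x_i^k$.
\item Pool $M_k\cup W_j\cup D_k$ and call the level $y_j^k$.
\item For $i=j-1,\dots,1$, pool $M_k\cup W_i$ and call the level $y_i^k$.
\end{enumerate}
Finish with the first two steps for $k=L+1$.

Put $p=\frac{|M_k|+n}{|M_k|+3n}\in[\frac13,\frac12]$, $f=\frac F{4n+F}$ and $x_0^k=y_i^0=0$. By (i), a vertex
that joins the pool at stage $i$ was last touched at stage $i$ of the preceding sweep. Hence
\begin{align*}
x_i^k&\geq p\,x_{i-1}^k+(1-p)\,y_i^{k-1}&&(1\leq i\leq j),\\
y_j^k&\geq x_j^k+f\,(1-x_j^k),\\
y_i^k&=p\,y_{i+1}^k+(1-p)\,x_i^k&&(1\leq i<j).
\end{align*}
Let $A=\min\{1,\frac{fj}4\}$, $\lambda=1+\frac1j$, $\rho=1+\frac1L$ and
$\omega=\frac{1-p}{1-p/\lambda}\in[\frac1\lambda,1]$. We claim that
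\begin{equation}\label{sub}
x_i^k\geq A\big(\omega\lambda^{i-j}\rho^{k-1-L}-\tfrac12\big),\qquad
y_i^k\geq A\big(\lambda^{i-j}\rho^{k-L}-\tfrac12\big).
\end{equation}
This holds for $x_0^k$ and $y_i^0$, since $\lambda^j\geq2$ and $\rho^L\geq2$. We check that each of the three
recursions preserves it. For the first, use $p\,\omega/\lambda+1-p=\omega$. For the second, the claimed bound
on $x_j^k$ is at most $\frac12$, and that on $y_j^k$ exceeds it by at most $A(\rho-\omega)\leq2A/j\leq f/2$.
For the third we need $p\lambda\rho+(1-p)\,\omega\geq\rho$, which is equivalent to
$$(1-p)^2\geq\rho\,(1-p\lambda)\Big(1-\frac p\lambda\Big)=\rho\,\Big((1-p)^2-\frac p{j(j+1)}\Big).$$
This is true because $p/(1-p)^2\geq\frac34$. So (\ref{sub}) holds.

For the last $\lfloor j/4\rfloor$ indices $i$, we get $x_i^{L+1}\geq A(e^{-1/4}-\frac12)\geq A/4$. The union of
$M_{L+1}$ and the corresponding sets $W_i$ has at least $2n\lfloor j/4\rfloor\geq nj/4$ vertices, and each of
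them ends at one of these levels. Finally, $A\geq\frac1{20}\min\{1,Fj/n\}$.
\end{proof}

\subsection{Fitting it into a finite graph}

For a finite graph $H$, let $|H|$ be its number of vertices and $N(H)$ its number of branch points, degrees
being taken in $H$. We use a theorem of Bankevich and Karpov \cite{BK}: a connected graph (on at least two
vertices) with $s$ vertices of degree other than $2$ has a spanning tree with at least $\frac{s-2}4+2$ leaves.
In particular, there is a spanning tree with at least $N(H)/4$ leaves besides any prescribed vertex.

\begin{proposition}\label{engine}
Let $H$ be a finite connected graph with degrees at most $\Delta$, all of whose vertices are within distance
$r\in\N$ of the root $z$. Let $\Gamma$ be a shortest path in $H$ starting at $z$. For each fixed
$\sigma\in(0,1]$, the following hold with probability tending to $1$ as $r\to\infty$, uniformly in $H$ and
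$\Gamma$.
\begin{enumerate}[(a)]
\item If $|H|\geq\sigma r^2$, pooling and flushing can raise a connected set of at least $c\sigma r^2$ vertices,
containing $\Gamma$, to level $c\sigma$. The initial content of $\Gamma$ is not used.
\item If $N(H)\geq\sigma\sqrt{r|H|}$, they can raise a connected set of at least $c\sigma\sqrt r$ vertices,
containing $\Gamma$, to level $c\sigma$.
\end{enumerate}
\end{proposition}

\begin{proof}
We first construct the sets $W_i$, assuming that $K=|H|/r$ exceeds a large constant $K_0$. Put $n=5r$. Take a
breadth-first spanning tree rooted at $z$ that contains $\Gamma$, and let $u_0,u_1,\dots$ be a depth-first walk
around it. Let $S[s,s']$ be the union of the tree paths from $z$ to $u_s,\dots,u_{s'}$. Each vertex lies on the
path to $u_s$ for an interval of times $s$.

Let $\tau$ be the first time with $|S[0,\tau]|=\lfloor|H|/(72\Delta^2)\rfloor$, and put
$$Z=S[0,\tau]\cup\Gamma,\qquad P=S[\tau,\tau]\cup\Gamma.$$
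The descendants of a vertex of $Z\setminus P$ all lie in $Z\setminus P$.

Moving $s$ or $s'$ by one changes the size of $S[s,s']\setminus P$ by at most one, and this size is at most $r$
when $s=s'$. Start with $s=s'=0$ and increase $s'$ until the size is $3n$; the resulting set is $W_1$. Increase
$s$ until the size is $n$, and then $s'$ until it is $3n$ again; this gives $W_2$. Continue as long as
$s'\leq\tau$. Each step uses $2n$ new vertices, so we get at least $cK$ sets in $Z\setminus P$. By the interval
property, they satisfy condition (i) of Lemma \ref{regenerator}. Also, $M\cup W_i$ is connected for every
connected $M\supseteq P$. We will always take $M_{L+1}=P$, and we list the vertices outside $Z$ in the order of
their first visits.

\medskip\noindent(a) For large $r$ we have $K>K_0$, and with high probability there are at least $q|H|/4$ full
barrels outside $Z$. Let $D_k$ consist of the $k$th of them, and let $M_k$ consist of $P$ and the proper
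ancestors of that vertex. Lemma \ref{regenerator} applies with $F=1$ and $j=\lfloor c\sigma r\rfloor$.

\medskip\noindent(b) Among the connected subgraphs $H'$ of $H$ that contain $\Gamma$, choose one maximizing
$N(H')/\sqrt{r'|H'|}$, where $r'$ is the maximum of $r$ and the largest distance from $z$ in $H'$. Rename it
$H$, and write $r$ for $r'$. The hypothesis still holds; in particular $N(H)\geq\sigma\sqrt r$.

If $K\geq r$, use (a). If $K\leq K_0$, take a spanning tree with at least $N(H)/4$ leaves besides $z$. Flush
everything except the full barrels among these leaves, and pool $H$. With high probability this gives a level
of at least $qN(H)/(8|H|)\geq c\sigma$. So assume $K_0<K<r$.

The vertices within distance $2$ of $Z$ induce a connected subgraph with at most $|H|/12$ vertices and radius at
most $3r$ around $z$. By maximality, it has at most $N(H)/2$ branch points. Hence at least $N(H)/2$ branch
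points of $H$ lie outside $Z$ together with all their neighbors.

Cut the list of vertices outside $Z$ into at most $2K$ consecutive blocks $Q_1,Q_2,\dots$ of length at most $r$.
Let $P_l$ consist of $P$ and the proper ancestors of the first vertex of $Q_l$. Every vertex of $Q_l$ has its
parent in $P_l\cup Q_l$. This set is therefore connected; it avoids $Z\setminus P$ and has at most $n$ vertices.
To each block we now assign \emph{candidates} and an \emph{access set}, in one of two ways.

Suppose that at least $N(H)/4$ branch points outside $Z$ have a neighbor in a different block. Then at least
$N(H)/(4\Delta+4)$ vertices have a neighbor in an earlier block. Make each of them a candidate of one such
earlier block, and give $Q_l$ the access set $P_l\cup Q_l$.

Otherwise, the graphs induced by the blocks have at least $N(H)/4$ branch points in total. In each of their
components that has a branch point, choose a spanning tree with many leaves, and take as candidates the leaves
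other than the first vertex of the component. This gives at least $N(H)/16$ candidates. The access set of $Q_l$
is $P_l\cup Q_l$ with the candidates removed. It is connected, since the first vertex of each component has its
parent in $P_l$.

In both cases, the candidates of $Q_l$ are adjacent to its access set and avoid the first $l$ access sets. With
high probability, at least $c_1N(H)$ candidates are full, where $c_1=c_1(\Delta,q)>0$. Put
$F=\lfloor c_1N(H)/(4K)\rfloor$. Since $N(H)\geq\sigma r\sqrt K$ and $K<r$, we have $F\geq c\sigma r/\sqrt K$
and $F\geq1$ for large $r$. Split the full candidates of each block into groups of size $F$, discarding
remainders. This leaves at least $4K-2K=2K$ groups. Use them in the order of the blocks as the sets $D_k$, with
the corresponding access sets as the $M_k$. Lemma \ref{regenerator} applies with
$j=\lfloor\sqrt{K/2}\rfloor$, and $Fj/n\geq c\sigma$.
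\end{proof}

\subsection{Passing to the infinite graph}

\begin{definition}
For an infinite connected subgraph $U$ of $G$ and $u\in U$, let $\ell(U)$ be the supremum of all $a\geq0$ with
the following property: almost surely, for every $s$, moves inside $U$ can raise a connected set of at least
$s$ vertices, containing $u$, to level at least $a$.
\end{definition}

Adding a fixed path to a large set hardly changes its average. So $\ell(U)$ does not depend on $u$, and it is
increasing in $U$. Our goal is $\ell(G)=1$.

This notion provides the flushes. Suppose that $U'$ is disjoint from $H$ and contains a neighbor of $z$, and let
$a<\ell(U')$. Prepare in $U'$ a very large connected reservoir at a level slightly above $a$, containing this
neighbor. Pooling it with a connected subset of $H$ that contains $z$ brings that subset to level at least $a$.
If the reservoir is large enough, this can be repeated any prescribed number of times. After the change of scale
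$y\mapsto\frac{y-a}{1-a}$, it is a flush. For $a=0$ no reservoir is needed. In either case,
\begin{equation}\label{boost}
\text{level $c\sigma$ in Proposition \ref{engine} yields the true level }a+c\sigma\,(1-a).
\end{equation}

\begin{nproof}{of Theorem \ref{many}}
For a finite connected subgraph $H$ of $U$ that contains $u$ and has radius $r$ around $u$, put
$$\sigma(H)=\max\Big\{\frac{N(H)}{\sqrt{r|H|}},\ \frac{N(H)^{2/3}}r\Big\}.$$
Let $\sigma(U)$ be the limit superior of $\sigma(H)$ as $|H|\to\infty$. It does not depend on $u$ and is
increasing in $U$. The hypothesis of the theorem gives $\sigma(G)>0$, by taking $H=B(r+1)$. Because
$$\frac{N(H)^{2/3}}r=\Big(\frac{N(H)}{\sqrt{r|H|}}\Big)^{2/3}\Big(\frac{|H|}{r^2}\Big)^{1/3},$$
a graph with $\sigma(H)\geq\sigma$ satisfies one of the two hypotheses of Proposition \ref{engine}. We
distinguish two cases.

\medskip\noindent\emph{Case 1: there is $\sigma\in(0,1)$ such that, for each $R$, some infinite component $U$ of
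$G-B(R)$ has $\sigma(U)>\sigma$.} By K\"onig's lemma, we can choose such components
$U_1\supseteq U_2\supseteq\dots$ nested. Let $\ell_\infty=\inf_R\ell(U_R)$. Fix $R$ and $u\in U_R$, and take
$H\subseteq U_R$ with $\sigma(H)>\sigma$ and large radius $r$ around $u$. Then $H\subseteq B(R')$ for some
$R'=r+O(1)$, so $H$ is disjoint from $U_{R'}$.

A geodesic from the center of the balls to $U_{R'}$ stays in $U_R$ once it has left $B(R)$. Hence there is a
path of length at most $r+O(1)$ in $U_R\cap B(R')$ from $u$ to a vertex $z$ adjacent to $U_{R'}$. Add it to
$H$. The new graph has at most $3|H|$ vertices, all within distance $3r$ of $z$. Apply Proposition \ref{engine}
to it with $\sigma/9$, a shortest path from $z$ to $u$ as $\Gamma$, and the reservoir in $U_{R'}$. Letting
$r\to\infty$, we get from (\ref{boost})
$$\ell(U_R)\geq\ell_\infty+c\sigma\,(1-\ell_\infty).$$
As $R$ was arbitrary, $\ell_\infty=1$.

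\medskip\noindent\emph{Case 2: for every $\epsilon\in(0,1)$ there is $R$ such that the infinite components
$U_1,\dots,U_k$ of $G-B(R)$ all have $\sigma_i:=\sigma(U_i)\leq\epsilon$.} We first show that
\begin{equation}\label{subadd}
\sigma(G)^{3/2}\leq\sum_i\sigma_i^{3/2}.
\end{equation}
Let $H$ be a finite connected subgraph with radius $r$ around the center of $B(R)$. Form $H_i$ by adding to
$H\cap U_i$ a fixed finite connected subgraph of $U_i$ containing all vertices of $U_i$ adjacent to $B(R)$.
Then $H_i$ is connected and has radius at most $r+O(1)$. Moreover, $\sum_i|H_i|\leq|H|+O(1)$ and
$\sum_iN(H_i)\geq N(H)-O(1)$. Bound each $N(H_i)$ by the definition of $\sigma_i$ and sum, using the
Cauchy--Schwarz inequality for the first term of the maximum. This shows that $\sigma(G)$ is at most the larger
of $(\sum_i\sigma_i^2)^{1/2}$ and $(\sum_i\sigma_i^{3/2})^{2/3}$, which proves (\ref{subadd}).

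Let $G_i$ be induced by $B(R)\cup U_1\cup\dots\cup U_i$, and set $\ell(G_0)=0$. Apply Proposition \ref{engine}
to large subgraphs of $U_i$, with a root $z$ adjacent to $B(R)$, with $\Gamma=\{z\}$, and with the reservoir in
$G_{i-1}$. By (\ref{boost}), $1-\ell(G_i)\leq(1-c\sigma_i)(1-\ell(G_{i-1}))$. Together with (\ref{subadd}), this
gives
$$1-\ell(G)\leq\exp\Big(-c\sum_i\sigma_i\Big)\leq\exp\big(-c\,\sigma(G)^{3/2}\,\epsilon^{-1/2}\big).$$
Now let $\epsilon\to0$.
\end{nproof}

\section{Between the two thresholds}\label{sec:between}

\subsection{A rich comb}

Start with the half-line $\{0,1,2,\dots\}$, the \emph{shaft}. For each $k\geq1$, attach a path of $2^k$ vertices
to each of $4^k,4^k+1,\dots,4^k+2^k-1$. This comb has $N(r)\asymp\sqrt r$ and $|B(r)|\asymp r$.

\begin{proposition}\label{comb}
The comb is rich.
\end{proposition}

\begin{proof}
Let $U_k$ be the part of the comb from the shaft vertex $4^k$ onwards, and let $\ell_\infty=\inf_k\ell(U_k)$.
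Let $H_k$ be the $k$th group of teeth together with its piece $\Gamma$ of the shaft, rooted at the right end of
$\Gamma$. It satisfies the hypothesis of Proposition \ref{engine}(a) with $r=2^{k+1}$ and $\sigma=\frac14$.

Fix $k_0$, take $k$ large, and use a reservoir to the right of $H_k$. First flush the shaft from the root back
to $4^{k_0}$. Then raise a set of at least $c\,4^k$ vertices containing $\Gamma$ to level $c$, and pool it with
the flushed part of the shaft, which has at most $4^k$ further vertices. The level is still bounded below by a
positive constant. Thus $\ell(U_{k_0})\geq\ell_\infty+c\,(1-\ell_\infty)$ for every $k_0$, and so
$\ell_\infty=1$.
\end{proof}

\subsection{Lean trees}

Let $0<\gamma<1$ and $0\leq\beta<1-\frac\gamma2$, and put $r_g=\lceil2^{g/\gamma}\rceil$. The tree
$T(\gamma,\beta)$ is built in generations $g=0,1,\dots$ Generation $g$ has $2^g$ \emph{legs}, which are paths on
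$r_g$ vertices, and below each leg there is a \emph{hub}. The hub continues the leg by a path on
$\lceil r_g^\beta\rceil$ vertices. The last of these carries two legs of the next generation, and each of the
others carries a pendant leaf, which also belongs to the hub. The maximal degree is $3$, and
\begin{equation}\label{growth}
N(r)\asymp r^{\gamma+\beta},\qquad|B(r)|\asymp r^{1+\gamma}.
\end{equation}

\begin{proposition}\label{tree}
The tree $T(\gamma,\beta)$ is lean.
\end{proposition}

Lemma \ref{variation} is too weak for this. We have to show in addition that a hub with only three legs
attached cannot produce oscillations cheaply.

Fix $\epsilon\in(0,1)$ and an SAD-procedure $(\xi_s)$ started at $v$, with final profile $\xi$. Fix also a small
$t>0$, and put
$$n=1/t,\qquad t'=(1+\epsilon)\,t,\qquad\theta=\tfrac12(t+t').$$
Constants will not depend on $t$ or on the procedure. The \emph{flux} of a move through an interval
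$J\subseteq[\frac t2,2t]$ is $|[b,a]\cap J|/t$. Its \emph{energy} is $\min\{1,(a-b)^2/t^2\}$ if $b<2t$, and $0$
otherwise. Over the whole procedure,
\begin{equation}\label{totals}
\text{the flux through $[\tfrac t2,2t]$ is at most }8n^2,\qquad\text{the energy is at most }12n.
\end{equation}
The first bound is Lemma \ref{budget}(b) at level $t/4$, since $\bar a\geq a/2$. For the second, integrate Lemma
\ref{budget}(a) over the levels in $[0,3t]$; a move with $b<2t$ contributes at least
$\frac14\min\{a-b,t\}^2$.

Fix a smooth function that is $0$ on $(-\infty,0]$, is $1$ on $[1,\infty)$ and has positive derivative in
between. Let $\psi_J$ be its rescaling that rises across $J$. With constants depending on $|J|/t$, the
difference $\psi_J(a)-\psi_J(b)$ is at most $C$ times the flux through $J$ and at least $c$ times the flux
through the middle third of $J$. Furthermore, $|\psi_J(a)+\psi_J(b)-2\psi_J(\bar a)|$ is at most $C$ times the
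energy.

A \emph{track} is a sequence of vertices $(y_s)$, indexed by a time interval, that at each step either stays put
or crosses the edge of the current move. Its \emph{values} are the numbers $\xi_s(y_s)$. We use two facts.
\begin{itemize}
\item From any vertex and time, one can follow a track back to time $0$ whose values are never smaller than the
one we start from: always go to the endpoint that was fuller. The same holds with ``larger''.
\item If the values of one track stay above some level and those of another stay at or below it, the two cannot
pass each other in a leg. They cannot meet, and crossing one edge in opposite directions would give them equal
values.
\end{itemize}
A \emph{barrier} for $J$ during a time interval is a track whose values are all at least $\max J$ or all at most
$\min J$.

\begin{lemma}\label{barrier}
Let $S$ be a subpath of a leg with $x\geq4$ vertices, and let $J\subseteq[\frac t2,2t]$. There is
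$c=c(|J|/t)>0$ with the following property. If, during some time interval, the moves inside $S$ have flux at
most $cx^2$ through $J$ and energy at most $cx$, then $S$ contains a barrier for the lower or the upper third of
$J$ during that interval.
\end{lemma}

\begin{proof}
Let $[p,p']$ be the middle third of $J$ and $\psi=\psi_{[p,p']}$. Suppose that no track in $S$ stays above $p$
throughout. Call $y\in S$ \emph{old} at time $s$ if a track in $S$ with values above $p$ leads from the
beginning of the interval to $(y,s)$. Put $f_s(y)=0$ if $y$ is old, and $f_s(y)=\psi(\xi_s(y))$ otherwise. Then
$f=0$ at the beginning, and $f=\psi(\xi_s)$ at the final time $s$ of the interval.

Let $d(y)$ be the distance from $y$ to the nearer endpoint of $S$, and consider $\sum_yd(y)f_s(y)$. Moves that
are not inside $S$ leave this sum unchanged. A move inside $S$ that involves an old vertex makes $f$ vanish at
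both endpoints. Any other move increases the sum by at most
$$\psi(a)-\psi(b)+x\,|\psi(a)+\psi(b)-2\psi(\bar a)|.$$
So at the final time, $\sum_yd(y)\,\psi(\xi_s(y))\leq Ccx^2$. By symmetry, if no track in $S$ stays below $p'$
throughout, then $\sum_yd(y)\,(1-\psi(\xi_s(y)))\leq Ccx^2$. Since $\sum_yd(y)\geq x^2/8$, these cannot both
hold when $c$ is small.
\end{proof}

Fix $\delta$ with $\beta<\delta<1-\frac\gamma2$. For a hub of generation $g$, write $r=r_g$ and
$D=\lceil r^\delta\rceil$. Its \emph{arms} are the three adjacent legs, with vertices numbered $1,2,\dots$ from
the hub. Its \emph{vicinity} consists of the hub and the first $r/4$ vertices of each arm. A time interval is
\emph{quiet} for the hub if the moves inside the vicinity have flux at most $c_0r^2$ through $[t,\theta]$ and
energy at most $c_0\sqrt D$.

\begin{lemma}\label{quiet}
There is $c_0>0$ such that the following holds for all large $r$. During a quiet interval, the vertices
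$D+1,\dots,2D$ of each arm contain a barrier for some non-trivial subinterval of $[t,\theta]$.
\end{lemma}

\begin{proof}
Put $I=\lceil8/\delta\rceil$, $\Lambda=\lfloor(r/8D)^{1/I}\rfloor$ and $x_i=D\Lambda^i$. Then
$\Lambda^4\leq\sqrt D$ and $cr\leq2x_I\leq r/4$. We show, for $i=I,\dots,0$, that there is an interval
$J_i\subseteq[t,\theta]$ of length $81^{i-I}(\theta-t)$ through which the moves among the first $2x_i$ vertices
of the arms have flux at most $C\sqrt{c_0}\,x_i^2$. For $i=I$, this follows from the definition.

Assume it for $i$ and write $x=x_i$. If $c_0$ is small, we can apply Lemma \ref{barrier} to the three arms in
turn. We obtain $J\subseteq J_i$ of length $|J_i|/27$ for which every arm has a barrier among its vertices
$x+1,\dots,2x$. For $i=0$, this is the assertion of the lemma.

For $i\geq1$, let $Z$ consist of the hub and the first $2x$ vertices of each arm, so that $|Z|\leq8x$. Let
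$\psi=\psi_J$, which is constant along each barrier. For $y\in Z$, put $\chi_s(y)=\psi(\xi_s(y))$ if $y$ is on a
barrier or on the hub's side of the barriers. If $y$ is beyond a barrier, let $\chi_s(y)$ be the constant value
of $\psi$ along that barrier. Every move either leaves $\chi$ unchanged or replaces two of its values, $\psi(a)$
and $\psi(b)$, by $\psi(\bar a)$. All moves among the first $x$ vertices of an arm act in the second way.

For $h\in[0,1]$, consider the sum over unordered pairs in $Z$,
$$\Phi_h=\sum_{\{y,y'\}}\sqrt{h^2+(\chi(y)-\chi(y'))^2}.$$
Take a move of the second kind, with energy $e$. By the triangle inequality, it lowers $\Phi_0$ by at least
$\psi(a)-\psi(b)-Cxe$. For $h>0$, it changes $\Phi_h$ by at most $Cxe/h$ in absolute value. Indeed, the function
$u\mapsto\sqrt{h^2+(\psi(u)-w)^2}$ is bounded and has second derivative at most $C/(ht^2)$ in absolute value,
uniformly in $w\in[0,1]$; and the term of the moving pair changes by at most $(\psi(a)-\psi(b))^2/h$.

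Since $|\Phi_h-\Phi_0|\leq h|Z|^2$ at all times, summing over the moves of the second kind gives
$$\sum\big(\psi(a)-\psi(b)\big)\leq C\big(hx^2+c_0\,x\sqrt D/h\big).$$
For $h=\sqrt{c_0}\,\Lambda^{-2}$, the right-hand side is at most $C\sqrt{c_0}\,x_{i-1}^2$, because
$\sqrt D\leq D\Lambda^{-4}$. So we can let $J_{i-1}$ be the middle third of $J$. The number of steps is fixed
and the constants $C$ do not depend on $c_0$, so a single choice of $c_0$ works.
\end{proof}

Let $A$ be the union of those components of $\{\xi>t\}$ that meet $\{\xi\geq t'\}$.

\begin{lemma}\label{count}
There is $\rho>0$ such that $A$ can be partitioned into at most $Cn^{1-\rho}$ sets, each of which is a single
vertex or a subpath of a leg.
\end{lemma}

\begin{proof}
As $A\subseteq B(n)$, we may assume that $n$ is large. Fix $\zeta$ with $\frac12<\zeta<\frac1{1+\gamma}$, and
let $g_0$ be the first generation with $r_{g_0}\geq n^\zeta$. The vertex $v$ lies in an earlier generation. The
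generations up to $g_0$ have at most $Cn^{\zeta(1+\gamma)}$ vertices, which we count individually.

\medskip\noindent\emph{Near the hubs.} Consider the hubs of a generation $g\geq g_0$. The \emph{zone} of a hub
consists of the hub and the first $4D$ vertices of each arm. Call the hub \emph{wet} if some value in its zone
ever exceeds $t$. In that case, a track with values above $t$ leads from $(v,0)$ to the zone. It traverses the
upper half $S$ of the leg above the hub.

A barrier in $S$ for a subinterval of $[\frac t2,t]$, beginning at time $0$, would start with value $0$. It
would therefore stay below $t$ and block this track. By Lemma \ref{barrier}, the moves in $S$ have flux at least
$cr^2$ or energy at least $cr$. So (\ref{totals}) shows that the number $w_g$ of wet hubs satisfies
\begin{equation}\label{wet}
w_g\leq C\,(n^2/r^2+n/r).
\end{equation}
Also $w_g\leq2^g\leq r^\gamma$, whence $w_g\leq Cnr^{\gamma/2-1}$. The wet zones of this generation thus have at
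most $Cnr^{\delta+\gamma/2-1}$ vertices. We count these individually too.

For each wet hub, divide time greedily into quiet intervals. The vicinities in one generation are disjoint, so
by (\ref{totals}) the total number of these intervals is at most
\begin{equation}\label{windows}
w_g+C\,\big(n^2/r^2+n/\sqrt D\big).
\end{equation}

\medskip\noindent\emph{Inside the legs.} Take a leg of a generation after $g_0$ that meets $A$. The hub above it
is wet. Remove the two zones from the leg, and consider the maximal subpaths of $A$ in the rest. All but at most
two of them contain a vertex with final value at least $t'$ and are flanked by vertices with final value at most
$t$. This gives an alternating sequence of low and high vertices, beginning and ending with a low one.

From these vertices, follow \emph{low} tracks (values at most $t$) and \emph{high} tracks (values at least $t'$)
backwards in time. Stop a track when it reaches vertex number $D$ at either end of the leg, where $D$ refers to
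the hub at that end, and say that it \emph{enters} there at that time. Every high track enters, since it has to
come from $v$. Neighboring tracks cannot pass each other. Hence tracks enter from each end in the order of their
final positions, the farthest first, and at most one low track does not enter.

It follows that all but at most two of the high tracks lie between two consecutive low tracks entering from the
same end, at times $s<s'$ say. The hub at this end is wet. From time $s'$ on, the two low tracks enclose a
stretch of the leg. There are two possibilities.

(1) At time $s'$, the stretch has a value above $\theta$ at some vertex with number greater than $2D$. Follow a
track with values above $\theta$ backwards from there. It cannot pass the earlier low track. So both of them
traverse the vertices $D+1,\dots,2D$ between times $s$ and $s'$. A barrier as in Lemma \ref{quiet} would block
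one of the two, so $[s,s']$ is not contained in a quiet interval. For a given arm, the intervals $(s,s')$ are
disjoint. Hence (1) occurs at most three times as often as the bound (\ref{windows}) in each generation of hubs.

(2) At time $s'$, all the excess over $\theta$ in the stretch sits at vertices with number at most $2D$. A move
that involves one of the two low tracks leaves no excess at its endpoints. Thus, after time $s'$, excess neither
enters nor leaves the stretch; it is only moved around or lost. By convexity, it is dominated by the profile
obtained by applying the same moves to the excess in the stretch at time $s'$. At the end, there is an excess of
at least $t'-\theta$ at a vertex with number greater than $4D$. Lemma \ref{distance} and linearity show that the
stretch held a total excess of at least $2D(t'-\theta)=\epsilon D/n$ at time $s'$.

This amount is either lost in moves within the stretch or still present in it at the end. Different stretches
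are disjoint, and all losses together with the final excess add up to at most $1$. So (2) occurs at most
$n/(\epsilon D)$ times in each generation of hubs.

\medskip\noindent Collecting these bounds and using (\ref{wet}), the number of sets needed is at most
$$Cn^{\zeta(1+\gamma)}+C\sum_{g\geq g_0}\big(n\,r_g^{\,\delta+\gamma/2-1}+n^2r_g^{-2}+n\,r_g^{-\delta/2}\big).$$
The $r_g$ grow geometrically from $r_{g_0}\geq n^\zeta$. By the choice of $\delta$ and $\zeta$, this is
$O(n^{1-\rho})$ for some $\rho>0$.
\end{proof}

\begin{nproof}{of Proposition \ref{tree}}
For $k\geq0$, let $A_k$ be the set $A$ for $t=t_k:=(1+\epsilon)^{-k-1}$, and put
$\tilde\xi=\sum_k\epsilon\,t_k\mathbf 1_{A_k}$. Since
$\{\xi\geq(1+\epsilon)t_k\}\subseteq A_k\subseteq\{\xi>t_k\}$, we have $|\xi-\tilde\xi|\leq\epsilon\,\xi$.
Replacing $\xi$ by $\tilde\xi$ therefore changes the sum in $W_R$ by at most $2\epsilon$.

Define $X$ with respect to the legs, and let $X_k$ be its maximum over $B(1/t_k)$. By (\ref{tail}) and
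(\ref{growth}), $\E X_k\leq C(k+1)$. Removing $B(R)$ cuts a subpath into at most two pieces, so Lemmas
\ref{distance} and \ref{count} give
$$W_R\leq2\epsilon+C\sum_{k:\,t_k<1/R}t_k^{\,\rho}\,(1+X_k).$$
The expectation of the sum tends to $0$ as $R\to\infty$, and Lemma \ref{criterion} applies.
\end{nproof}

\subsection{The classification}

\begin{theorem}\label{main}
Let $\alpha\geq0$, and consider infinite connected graphs of bounded degree with $N(r)\asymp r^\alpha$.
\begin{enumerate}[(a)]
\item If $\alpha<\frac12$, all of them are lean.
\item If $\frac12\leq\alpha<\frac32$, there are both lean and rich trees of maximal degree $3$ among them.
\item If $\alpha\geq\frac32$, all of them are rich.
\end{enumerate}
\end{theorem}

\begin{proof}
Parts (a) and (c) follow from Theorems \ref{few} and \ref{many}. For a lean tree in (b), choose $\gamma$ with
$\max\{0,2\alpha-2\}<\gamma<\min\{1,\alpha\}$ and take $T(\gamma,\alpha-\gamma)$. For a rich tree, take the comb
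of Proposition \ref{comb} and attach to each shaft vertex $3\cdot4^k$ a complete binary tree whose size is of
order $4^{k\alpha}$. This gives $N(r)\asymp r^\alpha$, and enlarging a graph does not decrease $\ell$.
\end{proof}

\begin{remark}
\begin{enumerate}[(a)]
\item In an infinite quasi-transitive graph other than $\Z$, every vertex is within bounded distance of a branch
point. Hence $N(r)\geq c\,|B(r)|\geq c\sqrt{r|B(r)|}$ for large $r$, and Theorem \ref{many} applies. Together
with Theorem \ref{few}, this recovers Thm.\ 5.3 in \cite{HH15}. It also identifies the support of $\kappa(v)$ on
$\Z$, for uniform levels, as $[\frac12,1]$; in \cite{HH19} it is shown to contain $\frac12$ and $1$.

\item The second condition in Theorem \ref{many} is sharp at every volume exponent between $1$ and $2$. By
(\ref{growth}), taking $\beta$ close to $1-\frac\gamma2$ gives lean trees with $|B(r)|\asymp r^{1+\gamma}$ and
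$N(r)\geq r^{-\epsilon}\sqrt{r|B(r)|}$ for all large $r$.

\item Neighbor-rich half-lines are not necessary for richness. In the comb, the reciprocal distances of the
branch points from the origin are summable, so it contains no such half-line. On the other hand, our conditions
do not subsume that of \cite{HH15}: the graph $\Z$ with a leaf attached at each prime has a neighbor-rich
half-line but is not covered by Theorem \ref{many}.

\item Theorem \ref{main}(b) shows that no count of branch points up to constant factors can characterize
richness, and we have no geometric characterization to offer in its place. We also do not know whether every
graph is either lean or rich. Finally, a logarithmic gap remains between Theorem \ref{few} and Proposition
\ref{comb}. We expect that the exponent $\frac23$ in Theorem \ref{few} can be replaced by $1$, but have not
proved this.
\end{enumerate}
\end{remark}

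\begin{thebibliography}{9}
\bibitem{BK} {\sc Bankevich, A.V.} and {\sc Karpov, D.V.}, Bounds of the number of leaves of spanning trees,
{\em Journal of Mathematical Sciences}, Vol.\ 184 (5), pp.\ 564--572, 2012.

\bibitem{tea} {\sc Gollin, J.P., Hendrey, K., Huang, H., Huynh, T., Mohar, B., Oum, S., Yang, N., Yu, W.-H.} and
{\sc Zhu, X.}, Sharing tea on a graph, arXiv:2405.15353.

\bibitem{H12} {\sc H\"aggstr\"om, O.}, A pairwise averaging procedure with application to consensus formation in
the Deffuant model, {\em Acta Applicandae Mathematicae}, Vol.\ 119 (1), pp.\ 185--201, 2012.

\bibitem{HH15} {\sc H\"aggstr\"om, O.} and {\sc Hirscher, T.}, Water transport on graphs, arXiv:1504.03978.

\bibitem{HH19} {\sc H\"aggstr\"om, O.} and {\sc Hirscher, T.}, Water transport on infinite graphs,
{\em Random Structures and Algorithms}, Vol.\ 54 (3), pp.\ 515--527, 2019.

\bibitem{HT} {\sc Hendrickx, J.M.} and {\sc Tsitsiklis, J.N.}, Convergence of type-symmetric and cut-balanced
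consensus seeking systems (extended version), arXiv:1102.2361.

\bibitem{MP} {\sc Mishchenko, E.G.} and {\sc Pshenichka, P.F.}, Reversible temperature exchange upon thermal
contact, arXiv:1702.08845.

\bibitem{V25} {\sc Vilkas, T.}, Water transport on finite graphs, arXiv:2501.16911.
\end{thebibliography}

\end{document}
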